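\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathsf M}
\newcommand{\el}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[1]{\langle #1\rangle}

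\title{Sum-of-Squares with Advice Cannot Refute Random 3-SAT\\
Below the Feige--Kim--Ofek Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random 3-SAT formula with $n$ variables and $m$ clauses is unsatisfiable once
$m/n$ exceeds a constant, yet the known polynomial-time refutation algorithms
need $m=\Omega(n^{3/2})$. Feige, Kim and Ofek showed in 2006 that
polynomial-size refutations exist already at $m\approx n^{7/5}$. Their argument
is a sum-of-squares proof over a short list of high-degree parities. The list is
advice: it is hard to compute, but it depends only on the hypergraph of the
formula and not on the signs of the literals. The exponent $7/5$ has not been
improved since.

We prove that $7/5$ is the exact threshold for proofs of this kind. However the
parities are chosen from the hypergraph, a sum-of-squares refutation with
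$m\le n^{7/5-\eps}$ clauses has size $\exp(n^{\Omega(\eps)})$, and the size is
superpolynomial up to $m=n^{7/5}/\log^4 n$. The same holds with parities
replaced by any functions of small Fourier $\ell_1$ norm. When the parities may
also depend on the signs, we prove the same bounds with $4/3$ in place of $7/5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Random constraint satisfaction problems are a standard source of instances that
are easy to generate and appear hard to solve. Above the satisfiability
threshold the task is \emph{refutation}: to produce a certificate that the
instance has no solution. Its presumed hardness supports results in
inapproximability \cite{Fei02} and cryptography \cite{ABW10}.

We work with random 3-SAT. A formula $\Phi=(H,b)$ on $x\in\{\pm1\}^n$ has $m$
independent clauses. Clause $c$ has a \emph{scope} $e_c$, a uniformly random
ordered triple of distinct variables, and uniformly random \emph{signs}
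$b_c\in\{\pm1\}^3$. We call $H=(e_1,\dots,e_m)$ the \emph{hypergraph} and
$\Delta=m/n$ the \emph{density}. The literals of clause $c$ are
$y_i=b_{c,i}\,x_{e_{c,i}}$, with $+1$ meaning true, and
\[
  V_c(x)=\tfrac18(1-y_1)(1-y_2)(1-y_3)
\]
is the indicator that the clause is violated.

Spectral algorithms refute $\Phi$ in polynomial time when $m\gtrsim n^{3/2}$
\cite{FO07}. Below this point, Raghavendra, Rao and Schramm \cite{RRS17} refute
in time $\exp(\widetilde O(n/\Delta^2))$, and this is optimal for the
sum-of-squares hierarchy \cite{Gri01,Sch08,KMOW17}. The picture changes if a
refutation need only \emph{exist}. Feige, Kim and Ofek \cite{FKO06} found
polynomial-size refutations at $m=O(n^{7/5})$. Whether sparser formulas also
have them is posed as an open problem in \cite{RRS17}, and \cite{KMOW17} ask for
evidence against such nondeterministic refutations.

The exponent $7/5$ comes from two competing quantities. A spectral bound shows
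that a satisfying assignment makes an odd number of literals true in all but
about a $\Delta^{-1/2}$ fraction of the clauses. On the other hand, $H$ contains
many disjoint \emph{even covers}, sets of clauses in which every variable occurs
an even number of times, each of size about $n/\Delta^2$. Half of them force at
least one exceptional clause. These facts collide when
$\Delta^{-1/2}\cdot n/\Delta^2\ll1$, that is, when $\Delta\gg n^{2/5}$.

\paragraph{Sum-of-Squares Refutations with Advice.}
The argument above is a sum-of-squares (SoS) proof of high degree with few
monomials, so degree lower bounds say nothing about it. The right measure is
size. For $S\subseteq[n]$ write $\chi_S(x)=\prod_{v\in S}x_v$.

\begin{definition}[Refutation over a basis]\label{def:ref}
Let $\cB$ be a family of subsets of $[n]$. A \emph{refutation of $\Phi$ over
$\cB$} is an identity on $\{\pm1\}^n$,
\[
  -1=\sum_j q_j(x)^2+\sum_{c=1}^m\lambda_c(x)V_c(x),
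  \qquad q_j,\lambda_c\in\operatorname{span}\{\chi_S:S\in\cB\}.
\]
It has \emph{size at most $R$} if $|\cB|\le R$ and all coefficients of the
$\lambda_c$ have absolute value at most $R$. There is no bound on the degree.
\end{definition}

Once $\cB$ is given, the search for such an identity is a semidefinite program
of size polynomial in $|\cB|$ and $m$. The difficulty lies in choosing $\cB$.

\begin{definition}[Advice]
An \emph{advice map} is an arbitrary function $H\mapsto\cB(H)$. It sees the
hypergraph and may use unbounded computation, but it does not see the signs. The
coefficients of the refutation may depend on all of $\Phi$.
\end{definition}

Even covers are a feature of the hypergraph, so the argument of \cite{FKO06}
fits this model.

\begin{theorem}[After \cite{FKO06}]\label{thm:upper}
There are a constant $C$ and an advice map such that for
$m\ge n^{7/5}\log^Cn$, with high probability $\Phi$ has a refutation over
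$\cB(H)$ of size $O(m)$.
\end{theorem}

Our main result is that no advice does better.

\begin{theorem}\label{thm:main}
Let $2\log n\le p\le n^{1/200}$ and $m\le n^{7/5}/(p\log^2n)$. For every advice
map, with high probability $\Phi$ has no refutation over $\cB(H)$ of size at
most $2^p$.
\end{theorem}

Thus the threshold for polynomial-size refutations with advice is $n^{7/5}$, up
to polylogarithmic factors. At $m=n^{7/5-\eps}$ the size is
$\exp(n^{\Omega(\eps)})$.

\begin{remark}
The choice of parities is not essential. Corollary~\ref{cor:bases} lets the
advice supply any functions of Fourier $\ell_1$ norm $2^{O(p)}$. This covers
monomials in $0/1$ variables and their negations, small decision trees, and
indicators of affine subspaces over $\mathbb F_2$.
\end{remark}

A simpler form of the argument applies to every basis, including those chosen
after seeing the signs.

\begin{theorem}\label{thm:all}
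Let $2\log n\le p\le n^{1/200}$ and $m\le n^{4/3}/(p\log^2n)$. With high
probability $\Phi$ has no refutation of size at most $2^p$ over any basis.
\end{theorem}

\begin{remark}[What is not proved]
These theorems settle the question of \cite{RRS17} for SoS with advice, and not
in general. Ruling out all polynomial-size certificates would separate
$\mathsf{NP}$ from $\mathsf{coNP}$. For bases that depend on the signs, the
range between $n^{4/3}$ and $n^{7/5}$ remains open. Our measure of size also
charges for the magnitude of coefficients, so a lower bound of $2^p$ does not
exclude coefficients with more than $p$ bits.
\end{remark}

\paragraph{Techniques.}
To defeat long parities we flag each variable with probability $t$, satisfy the
formula (in the SoS sense) without relying on the flagged variables, and then
rerandomize them. This erases every parity much longer than $1/t$. If the flags
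are sampled honestly, then $t$ can only be about $1/\Delta$, which gives the
exponent $4/3$.

The main new idea is to \emph{hide} the flags by making them variables of the
pseudoexpectation. This raises $t$ to about $1/\sqrt\Delta$, exactly the
fraction of exceptional clauses in \cite{FKO06}. At this rate no honest choice
of flags would work. Nevertheless, averaged over the signs, the hidden flags
have the moments of independent bits. What we need to do with them is a
constant-depth computation, and the Fourier concentration of such circuits lets
us carry it out inside the pseudoexpectation.

\subsection{Related work}

The study of refutations of random formulas starts with the resolution lower
bound of Chv\'atal and Szemer\'edi \cite{CS88}. Spectral refutation began with
\cite{GK01} and reached $n^{k/2}$ clauses for every $k$-ary predicate in
\cite{AOW15}. The tradeoff of \cite{RRS17} was recently freed of logarithmic
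losses for $k$-XOR \cite{SH26}. The refutations of \cite{FKO06} were formalized
in $\mathsf{TC}^0$-Frege \cite{MT14} and extended to smoothed formulas
\cite{GKM22,HKM23}, with the same exponent. That exponent also sets the
parameters of a cryptosystem in \cite{ABW10}.

The closest earlier lower bound is due to Sokolov \cite{Sok20}, who proved the
first exponential bounds on the number of $\pm1$ monomials in SoS proofs,
including for random formulas. The idea of isolating a variable and splitting a
proof according to it comes from that work. We know of no earlier size lower
bound that reaches the densities of Theorem~\ref{thm:main} or
Theorem~\ref{thm:all}.

Lower bounds for general linear and semidefinite relaxations appear in
\cite{LRS15,BR19,KL26}. There the feasible region is fixed before the instance
is seen, so the refutations of \cite{FKO06} are not covered.

We borrow several tools. Our pseudoexpectation is obtained by
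pseudocalibration \cite{BHK16}. Subsampling an instance in order to replace an
SoS certificate by a low-degree one is an idea of \cite{HKPRSS17}. Our
positivity proof (Lemma~\ref{lem:delete}) adapts the recursive decomposition of
Kothari and Lin \cite[Lemma~3.7]{KL26} from symmetric noise to deletion of
clauses. In Section~\ref{sec:advice}, the use of a second approximation that is
accurate enough to absorb the sup norm of the first follows Braverman
\cite{Bra10}.

\subsection{Organization}
Section~\ref{sec:ideas} sets up the argument and proves Theorem~\ref{thm:all}
from two statements that are established later. Section~\ref{sec:pe} constructs
the pseudoexpectations. Section~\ref{sec:advice} proves Theorem~\ref{thm:main},
and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.
Appendix~\ref{app} contains two probabilistic estimates.

\subsection{Preliminaries}
Logarithms are to base $2$, and ``with high probability'' means with probability
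$1-o(1)$. For a random matrix $M$ we write $\|M\|_k=(\E\|M\|_F^k)^{1/k}$. For
symmetric $M$, the negative part $M_-$ is defined by $M=M_+-M_-$ with
$M_\pm\succeq0$ and $M_+M_-=0$. A function of independent random variables has
\emph{degree} at most $d$ if it is a sum of functions that each depend on at
most $d$ of them. We write $F^{\le d}$ for the orthogonal projection to such
functions, and $F^{=d}=F^{\le d}-F^{\le d-1}$.

A refutation of the first $m$ clauses of a formula is a refutation of the
formula. So in Theorems~\ref{thm:main} and~\ref{thm:all} we may, and do, take
$m$ to be the largest integer allowed. Then $n^{0.3}\le\Delta\le n^{0.4}$ and
$m\le2^p$.

\section{Main Ideas: Proof up to $n^{4/3}$ Clauses}\label{sec:ideas}

\subsection{A dual certificate}
Fix a basis with $|\cB|\le2^p$. Let $\cB^+$ consist of $\cB$ and all subsets of
scopes, and put $r=|\cB^+|\le2^{p+4}$ and $\eta=2^{-20p}$.

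\begin{definition}\label{def:fool}
A linear functional $\cL$ on functions of $x$ \emph{fools} $\cB$ if
\begin{enumerate}
\item $1/2\le\cL(1)\le2$;
\item there is a positive semidefinite matrix $G$ with
$|\cL(\chi_S\chi_T)-G_{S,T}|\le\eta$ for all $S,T\in\cB^+$;
\item $\cL(V_c)\le\eta$ for every clause $c$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dual}
Suppose $\cL$ fools $\cB$. Let $\sigma=\sum_{S,T\in\cB}Q_{S,T}\chi_S\chi_T$ with
$Q\succeq0$ and $\sum|Q_{S,T}|\le2^{4p}$. Let the $\lambda_c$ be supported on
$\cB$, with coefficients of total absolute value at most $2^{3p}$. Then
$\cL(\sigma+\sum_c\lambda_cV_c)\ge-1/4$. In particular, there is no refutation
over $\cB$ of size at most $2^p$.
\end{lemma}

\begin{proof}
We have $\cL(\sigma)\ge\ip{Q,G}-2^{4p}\eta\ge-2^{4p}\eta$. View $G$ as a
bilinear form. Since $V_c^2=V_c$ and $V_c$ has Fourier $\ell_1$ norm $1$, we have
$G(V_c,V_c)\le2\eta$. Also $G(\chi_S,\chi_S)\le3$. By Cauchy--Schwarz,
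$|\cL(\chi_SV_c)|\le\eta+\sqrt{6\eta}\le4\sqrt\eta$. The total is at least
$-2^{-16p}-4\cdot2^{-7p}\ge-1/4$.

In a refutation of size $2^p$, the coefficients of the $\lambda_c$ have total
absolute value at most $2^{3p}$. Averaging the identity over $x$ gives
$\Tr Q\le2^{3p}$ for the Gram matrix $Q$ of the squares, and so
$\sum|Q_{S,T}|\le|\cB|\Tr Q\le2^{4p}$. Hence $-\cL(1)\ge-1/4$, a contradiction.
\end{proof}

\subsection{Freeing a random set of variables}
We treat both theorems together, with a parameter $h$ that equals $2$ for
Theorem~\ref{thm:all} and $3$ for Theorem~\ref{thm:main}. Put $u=100p$, let $t$
be the largest power of $1/2$ with $\Delta t^{h-1}\le1/(10^4u)$, and set
\[
  s=\lceil200u^2/t\rceil,\qquad D=5s .
\]
For $h=2$ we have $D=\Theta(p^3\Delta)$, and for $h=3$ we have
$D=\Theta(p^{5/2}\Delta^{1/2})$. In both cases our choice of $m$ gives
\begin{equation}\label{eq:regime}
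  \Delta t^{h-1}=o(1)\qquad\text{and}\qquad \Delta^2D\log^3n=o(n).
\end{equation}
The second condition is the source of the exponents $4/3$ and $7/5$.

Let $z\in\{\pm1\}^n$ be uniform, and let the \emph{flags} $f\in\{0,1\}^n$ be
independent bits of mean $t$. A variable is \emph{free} if it is flagged and
lies in no clause with $h$ or more flagged variables. Let $x$ be obtained from
$z$ by resampling the free variables. Writing $z_U=\prod_{v\in U}z_v$,
\begin{equation}\label{eq:kappa}
  \E[\chi_U(x)\mid z,f]=z_U\,\kappa_U(f),\qquad\text{where}\quad
  \kappa_U(f)=\Ind[U\text{ contains no free variable}].
\end{equation}
Long parities are almost always erased. We prove this in Appendix~\ref{app}.

\begin{lemma}\label{lem:hit}
With high probability over $H$, every $U\subseteq[n]$ with $|U|\ge s$ satisfies
$\Pr_f[\kappa_U(f)=1]\le3\cdot2^{-u}$.
\end{lemma}

Next we say how a clause should be satisfied. Let $y\in\{\pm1\}^3$ be its
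literals under $z$, and let $g\in\{0,1\}^3$ be the flags on its scope. Put
$\tau=t^2/(1-t)^2$ and define $\pi(y,g)$ as follows, where $i$ and $j$ denote
unflagged positions.
\begin{center}
\begin{tabular}{c|cccc}
number of flags & $0$ & $1$ & $2$ & $3$\\ \hline
$h=2$ & $1+y_1y_2y_3$ & $1-y_iy_j$ & $1+y_1y_2y_3$ & $1+y_1y_2y_3$\\
$h=3$ & $(1+y_1y_2y_3)(1-\tau(y_1+y_2+y_3))$ & $1-y_iy_j$ & $1+y_i$ & $1+y_1y_2y_3$
\end{tabular}
\end{center}
For each $g$, the function $\pi(\cdot,g)$ takes values in $[0,3]$ and has mean
$1$ over $y$. Let $B_c(z,f)$ be the indicator that $\pi=0$ for clause $c$. If
$B_c=0$, then the table shows that the clause has a true literal on a variable
that is not free. Therefore
\begin{equation}\label{eq:robust}
  v_c:=\E[V_c(x)\mid z,f]\quad\text{satisfies}\quad 0\le v_c\le B_c .
\end{equation}

The two cases differ in what is treated as unknown.
\begin{itemize}
\item For $h=2$ the flags are \emph{public}. They are sampled once,
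independently of $\Phi$, and the unknowns are $w_v=z_v$.
\item For $h=3$ the flags are \emph{hidden}, and the unknowns are
$w_v=(z_v,f_v)$.
\end{itemize}
Let $\cP_D$ be the space of functions of degree at most $D$ in $w_1,\dots,w_n$.
We write $\E_w$ for expectation under the product measure. Section~\ref{sec:pe}
proves the following.

\begin{proposition}\label{prop:pe}
For $h\in\{2,3\}$ there is a linear functional $L$ on functions of $w$,
depending on $\Phi$ (and on $f$ if $h=2$), such that:
\begin{enumerate}
\item[(a)] $L(P^2)\ge0$ for every $P\in\cP_D$.
\item[(b)] $L(1)=1+o(1)$ with high probability.
\item[(c)] $\E L(B_c)\le2^{1-D}$ for every clause $c$.
\item[(d)] There is a random variable $\lambda\ge0$ with $\E\lambda\le2^{-D}$
such that, for every fixed $H$ (and $f$ if $h=2$) and every fixed function $P$,
we have $\E_bL(P)=(1+\E_b\lambda)\E_wP$.
\end{enumerate}
\end{proposition}

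\subsection{Public flags}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $h=2$. For each $\Phi$ that has a refutation of size $2^p$, fix a basis
$\cB$ for one, and otherwise let $\cB$ be empty. Then sample $f$ and define
$\cL(\chi_U)=\kappa_U(f)L(z_U)$. We show that $\cL$ fools $\cB$ with high
probability, which suffices by Lemma~\ref{lem:dual}. The first condition of
Definition~\ref{def:fool} is Proposition~\ref{prop:pe}(b).

Say that $S\sim T$ if $\kappa_{S\sd T}(f)=1$. This is an equivalence relation on
$\cB^+$, since it says that $S$ and $T$ contain the same free variables. The
flags are independent of $\cB$. So by Lemma~\ref{lem:hit} and a union bound over
$r^2$ pairs, with high probability $S\sim T$ implies $|S\sd T|<s$. The matrix
$(\cL(\chi_S\chi_T))$ is block diagonal, with one block for each class. In the
class of a set $A$, its entries are $L(z_{A\sd S}\,z_{A\sd T})$. These monomials
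have degree less than $s$, so the block is positive semidefinite by~(a).

Finally, $\cL(V_c)=L(v_c)$ by~\eqref{eq:kappa}. By~\eqref{eq:robust}, $B_c-v_c$
is a nonnegative function of three variables, hence the square of a member of
$\cP_D$. Thus $\cL(V_c)\le L(B_c)$. By~(c) and Markov's inequality, with high
probability this is at most $\eta$ for all $c$.
\end{proof}

\subsection{From $4/3$ to $7/5$: hiding the flags}
With public flags we cannot take $t\gg1/\Delta$. The clauses with one flag
become about $3t\Delta n$ random equations $y_iy_j=-1$, and low-degree SoS
refutes these. With hidden flags nobody is told which clauses they are. Each
clause then shows only a pairwise bias of order $t$, and a spectral test detects
this bias only when $t^2\Delta\gg1$. The term with $\tau$ in the table cancels
the bias on single literals caused by the clauses with two flags.

The price is that we can no longer condition on $f$ and split $\cB^+$ into
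classes. The splitting has to be done by low-degree polynomials in $f$, which
can only be approximately correct. Property~(d) bounds the errors, provided that
they do not depend on the signs. This is the only point at which we use that
advice does not see the signs.

\section{Pseudoexpectations from Deleting Clauses}\label{sec:pe}

We prove Proposition~\ref{prop:pe}. Positivity will follow from a general lemma.
Suppose a random matrix is nonnegative against all test vectors of low degree.
Then, after most of its inputs are averaged out, it is very nearly positive
semidefinite.

\begin{lemma}\label{lem:delete}
Let $b_1,\dots,b_M$ be independent and uniform in $\{\pm1\}^3$. Let $T=2^\ell$
with $\ell\ge1$, and let $J=128\ell^2T$. Let $\sM(b)$ be a symmetric $N\times N$
matrix such that $\E[q^\top\sM q]\ge0$ for every vector-valued $q(b)$ of degree
at most $J/2$. Let $I\subseteq[M]$ contain each index independently with
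probability $2^{-32}$. Then
\[
  \E\Tr\big(\E[\sM\mid I,b_I]\big)_-\le7N\,2^{-T}\,\|\sM\|_2 .
\]
\end{lemma}

We first use the lemma, and prove it in Section~\ref{sec:delete}.

\subsection{The pseudocalibrated functional}
Let $T=2^\ell$ be a power of two in $[8D\log n,16D\log n]$, and let
$J=128\ell^2T=O(D\log^3n)$. For a clause $c$ put
$\varphi_c(w)=\pi(y,g)-1$. For fixed $w$ and $H$, this is a function of $b_c$
with mean zero. Let $\el_j$ be the $j$th elementary symmetric polynomial in the
$\varphi_c$, and define
\[
  L^0(P)=\sum_{j=0}^J\E_w\,[P(w)\,\el_j].
\]
This is the part of $\E_w[P\prod_c(1+\varphi_c)]$ of degree at most $J$ in $b$.
The definition makes sense for any number of clauses.

\begin{claim}\label{claim:lowdeg}
There is $\delta=o(1)$ such that the following holds for a random formula with
$M\le2^{33}m$ clauses. For every $j\le J$ and every $P$ that does not depend on
the formula and satisfies $|P|\le1$,
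\[
  \E\big(\E_w[P\,\el_j]\big)^2\le\delta^j .
\]
\end{claim}

\begin{proof}
Let $w'$ be a second copy of $w$. (If $h=2$, the two copies share the flags.)
Products of the $\varphi_c$ over different sets of clauses are orthogonal, and
the clauses are independent. So the left side is at most
$\binom Mj\E|\bar K|^j$, where
\[
  \bar K=\E_{e_c,b_c}\,[\varphi_c(w)\varphi_c(w')].
\]
Let $\omega_v$ collect the data of both copies at $v$, including the flags. The
$\omega_v$ are independent and take at most $16$ values. The variable $\bar K$
is the average, over ordered triples of distinct variables, of a kernel
$K(\omega_1,\omega_2,\omega_3)$ with $|K|\le4$. We show that
\begin{equation}\label{eq:marg}
  \E[K\mid\omega_1]=0\qquad\text{and}\qquad
  \big|\E[K\mid\omega_1,\omega_2]\big|=O(t^{h-1}).
\end{equation}
The other positions are symmetric.

For $h=2$, put $a_i=z_iz_i'$. Then $K=a_ia_j$ if exactly one position is
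flagged and $i,j$ are the other two, and $K=a_1a_2a_3$ otherwise. Averaging over
$\omega_3$ leaves $t\,a_1a_2(1-f_1)(1-f_2)$, which gives~\eqref{eq:marg}.

For $h=3$ the two copies are independent. It therefore suffices to show, for
fixed signs, that $\E[\varphi\mid w_1]=0$ and $\E[\varphi\mid w_1,w_2]=O(t)$.
With no flags,
\[
  \varphi=y_1y_2y_3-\tau(y_1+y_2+y_3)-\tau(y_1y_2+y_1y_3+y_2y_3).
\]
Averaging over $w_2$ and $w_3$ keeps only the monomial $y_1$. It does not occur
if $f_1=1$. If $f_1=0$, its coefficient is $-\tau(1-t)^2+t^2=0$. Averaging over
$w_3$ alone keeps only the monomials without $y_3$. Each of these has
coefficient $\pm\tau$ or occurs only when $f_3=1$, so the result is $O(t)$.

By~\eqref{eq:marg} and Lemma~\ref{lem:ustat},
$\|\bar K\|_j=O(t^{h-1}j/n+(j/n)^{3/2})$. Using $\binom Mj\le(eM/j)^j$, the
claim holds with $\delta=O(\Delta t^{h-1}+\Delta\sqrt{J/n})$. This is $o(1)$
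by~\eqref{eq:regime}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pe}]
Let $\psi_1,\dots,\psi_N$ be the product orthonormal basis of $\cP_D$. Then
$N\le n^{2D}$ and $|\psi_a|\le t^{-D/2}\le n^D$. Let
$\sM=(L^0(\psi_a\psi_{a'}))_{a,a'}$, and define
\[
  \lambda=\Tr\sM_-,\qquad L=L^0+\lambda\E_w .
\]
The moment matrix of $L$ is $\sM+\lambda\,\mathrm{Id}\succeq0$, which is~(a).

To bound $\lambda$, take a larger random formula with $M=2^{33}m$ clauses and
let $\sM'$ be its matrix. By Claim~\ref{claim:lowdeg} and the orthogonality of
the terms with different $j$, we have $\E\|\sM'\|_F^2\le2n^{8D}$. Fix the
hypergraph of the larger formula, and $f$ if $h=2$. If $q(b)$ has degree at most
$J/2$, then $\ip{q,\psi}^2$ has degree at most $J$ in $b$. So the truncation in
$L^0$ has no effect, and
\[
  \E_b\,[q^\top\sM'q]=\E_w\E_b\Big[\ip{q(b),\psi(w)}^2\prod_c(1+\varphi_c)\Big]\ge0 .
\]
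Hence Lemma~\ref{lem:delete} applies. Averaging $\sM'$ over the signs outside a
set of clauses gives the matrix of the subformula formed by that set. With
probability at least $1/2$, independently of the formula, $|I|\ge m$. In that
case the first $m$ clauses of $I$ form a random formula with $m$ clauses. The
function $\Tr(\cdot)_-$ is convex, so averaging out the remaining signs does not
increase its expectation. Thus
\[
  \E\lambda\le2\cdot7N2^{-T}\cdot\sqrt2\,n^{4D}\le20\,n^{6D}2^{-T}\le2^{-D}.
\]
Since $\E_b\el_j=0$ for $j\ge1$, this proves~(d). By Claim~\ref{claim:lowdeg},
$L^0(1)$ has mean $1$ and variance at most $\sum_{j\ge1}\delta^j=o(1)$, which
proves~(b).

For~(c), let $\el_j'$ be the elementary symmetric polynomials in the clauses
other than $c$. Then
\[
  \sum_{j\le J}\el_j=(1+\varphi_c)\sum_{j\le J-1}\el_j'+\el_J' .
\]
Since $B_c(1+\varphi_c)=0$, we get $L^0(B_c)=\E_w[B_c\,\el'_J]$. Condition on
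clause $c$ and apply Claim~\ref{claim:lowdeg} to the others. This gives
$\E|L^0(B_c)|\le\delta^{J/2}\le2^{-D}$, and adding $\E\lambda$ proves~(c).
\end{proof}

\subsection{Positivity after deletion}\label{sec:delete}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
We delete indices in $2T$ rounds. In each round every index receives an
independent deletion bit, with bias chosen so that an index survives $T$ rounds
with probability $\rho=2^{-16}$. Let $I_k$ be the set of survivors after $k$
rounds and let $X_k=(I_k,b_{I_k})$. Define
\[
  \nu(k)=\E\Tr\big(\E[\sM\mid X_k]\big)_-
  =\max_{0\preceq A(X_k)\preceq\mathrm{Id}}-\E\ip{A,\sM}.
\]
The function $\nu$ is nonincreasing, and $\nu(0)\le\sqrt N\|\sM\|_2$. We must
bound $\nu(2T)$.

Fix $k$ with $T<k\le2T$, let $A$ attain $\nu(k)$, and put $g=A^{1/2}$. We undo
the last $T$ rounds in stages of doubling length. At each stage we set aside a
positive semidefinite piece of small norm. What remains at the end is close to a
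square of low degree.

\paragraph{The decomposition.}
Number the rounds backwards from round $k$ as $1,2,\dots,T$. For
$0\le i\le\ell$, the state $X_k$ is a function of $X_{k-2^i}$ and the deletion
bits $\xi$ of rounds $1,\dots,2^i$. Expand $g$ in the orthonormal characters of
these bits:
\[
  g=\sum_\alpha g_{i,\alpha}(X_{k-2^i})\,\chi_\alpha(\xi),\qquad
  \alpha=(\alpha_c)_{c\in[M]},\quad\alpha_c\subseteq[2^i].
\]
For $j\le i$ let $|\alpha|_j$ be the number of indices $c$ for which $\alpha_c$
meets $[2^j]$. Put $\Lambda_j=16\ell(\ell+j)2^j$. We say that $\alpha$
\emph{passes stage $j$} if $|\alpha|_j\le\Lambda_j$.

Let $A_i$ be the sum of $g_{i,\alpha}g_{i,\alpha}^\top$ over the $\alpha$ that
pass all of the stages $0,\dots,i$. Let $R_i$ be the same sum over the $\alpha$
that pass stages $0,\dots,i-1$ and fail stage $i$. Both are positive
semidefinite functions of $X_{k-2^i}$. With $A_{-1}=A$, Parseval's identity in
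the newly exposed bits gives $\E[A_{i-1}\mid X_{k-2^i}]=A_i+R_i$. These bits are
independent of $b$, so
\begin{equation}\label{eq:split}
  \nu(k)=-\E\ip{A_\ell,\sM}-\sum_{i=0}^\ell\E\ip{R_i,\sM}.
\end{equation}

\paragraph{The pieces set aside are small.}
The empty pattern passes stage $0$. So $R_0$ is at most the conditional variance
of $g$, and
\[
  R_0\preceq\E\big[(g-\tfrac12\mathrm{Id})^2\mid X_{k-1}\big]\preceq\tfrac14\mathrm{Id}.
\]
Now let $i\ge1$ and fix $X_{k-2^i}$. The function $g$ depends on the $2^i$ bits
of index $c$ only through their OR. Expand $g$ in the characters of these ORs,
with coefficients $\hat g_U$ for $U\subseteq[M]$. Then
$\sum_U\hat g_U\hat g_U^\top\preceq\mathrm{Id}$. The character of one OR has an
expansion $\sum_{\beta\ne\emptyset}a(\beta)\chi_\beta$ over
$\beta\subseteq[2^i]$, where $a(\beta)^2$ is a probability distribution
invariant under permutations. A set drawn from it meets $[2^{i-1}]$ with
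probability at least $1/2$. If $U=\{c:\alpha_c\neq\emptyset\}$, then
\[
  g_{i,\alpha}g_{i,\alpha}^\top=\hat g_U\hat g_U^\top\prod_{c\in U}a(\alpha_c)^2 .
\]
A pattern counted in $R_i$ has $|U|>\Lambda_i$ and
$|\alpha|_{i-1}\le\Lambda_{i-1}$. Since
$\Lambda_i/2-\Lambda_{i-1}=16\ell\,2^{i-1}$, Hoeffding's inequality gives
\[
  R_i\preceq\Pr\big[\mathrm{Bin}(\Lambda_i,\tfrac12)\le\Lambda_{i-1}\big]\,\mathrm{Id}
  \preceq\exp\Big(-\frac{8\ell\,2^i}{\ell+i}\Big)\mathrm{Id}
  \preceq e^{-4\cdot2^i}\,\mathrm{Id}.
\]

\paragraph{The remainder is nearly a low-degree square.}
Write $\Lambda=\Lambda_\ell=J/4$, and condition on $I_{k-T}$. We have
$A_\ell=QQ^\top$, where $Q(b)$ is the matrix formed by placing side by side the
$g_{\ell,\alpha}$ that pass every stage. Note that $\|Q\|_F^2\le N$ pointwise.

Let $g^W$ be the component of $g$ in the orthogonal decomposition over $b$ that
depends on exactly the signs $b_c$ with $c\in W$. It vanishes if any $c\in W$ is
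deleted. Hence it is the product of $\prod_{c\in W}\Ind[c\text{ survives $T$
rounds}]$ and a function that does not involve the deletion bits of $W$. Each of
these indicators has a $\rho$ fraction of its squared norm on
$\alpha_c=\emptyset$. So for $|W|=j>2\Lambda$, the fraction of $\|g^W\|_2^2$ on
patterns with $|\alpha|_\ell\le\Lambda$ is at most
\[
  \Pr[\mathrm{Bin}(j,1-\rho)\le\Lambda]\le2^j\rho^{j-\Lambda}\le(2\sqrt\rho)^j .
\]
Therefore $\|Q^{=j}\|_2^2\le N(2\sqrt\rho)^j$. The entries of $Q^{=j}$ have
degree at most $3j$ in uniform bits. Bonami's inequality \cite[Chapter~9]{OD14},
applied entrywise together with the triangle inequality in $L^2$, gives
\[
  \|Q^{=j}\|_4\le3^{3j/2}\|Q^{=j}\|_2\le\sqrt N(54\sqrt\rho)^{j/2}\le\sqrt N\,2^{-j}.
\]
Let $Q_0=Q^{\le2\Lambda}$. Then $\|Q-Q_0\|_4\le\sqrt N2^{-2\Lambda}$, and so
$\|QQ^\top-Q_0Q_0^\top\|_2\le3N2^{-2\Lambda}$. The columns of $Q_0$ have degree
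at most $J/2$, so $\E\ip{Q_0Q_0^\top,\sM}\ge0$ by hypothesis. Hence
\[
  -\E\ip{A_\ell,\sM}\le\zeta:=3N2^{-2\Lambda}\|\sM\|_2 .
\]

\paragraph{The recursion.}
Substituting these bounds in~\eqref{eq:split}, for $T<k\le2T$ we have
\[
  \nu(k)\le\zeta+\tfrac14\nu(k-1)+\sum_{i=1}^\ell e^{-4\cdot2^i}\nu(k-2^i).
\]
We claim that $\nu(k)\le2^{T-k}\nu(0)+2\zeta$ for all $k\le2T$. This is clear
for $k\le T$. The inductive step follows from
$\sum_{i\ge1}e^{-4\cdot2^i}2^{2^i}<1/4$. Taking $k=2T$ and using $2\Lambda\ge T$
proves the lemma.
\end{proof}

\section{Refutations with Advice}\label{sec:advice}

In this section $h=3$, and the basis $\cB=\cB(H)$ depends only on the
hypergraph. Call $H$ \emph{good} if it satisfies the conclusion of
Lemma~\ref{lem:hit} and $\E_b\lambda\le1$. This holds with high probability.
Suppose $H$ is good and $F,F'\in\cP_D$ depend on $H$ but not on $b$. By
Proposition~\ref{prop:pe}(a),(d) and Cauchy--Schwarz,
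\begin{equation}\label{eq:avg}
  \E_b|L(FF')|\le\big(\E_bL(F^2)\big)^{1/2}\big(\E_bL(F'^2)\big)^{1/2}
  \le2\|F\|_2\|F'\|_2 .
\end{equation}
The norms are taken under the product measure on $w$. So we may measure errors
as if the flags were independent bits.

\subsection{Choosing representatives in low degree}
Order $\cB^+$ arbitrarily. For $A,S\in\cB^+$ let
\[
  \gamma_{A,S}(f)=\kappa_{A\sd S}(f)\prod_{A'<A}\big(1-\kappa_{A\sd A'}(f)\big).
\]
This is the indicator that $A$ is the first member of the class of $S$, under
the relation ``contains the same free variables''. Hence the functions
$\Gamma_{A,S}=z_{A\sd S}\,\gamma_{A,S}$ satisfy
\begin{equation}\label{eq:gram}
  z_{S\sd T}\,\kappa_{S\sd T}=\sum_{A\in\cB^+}\Gamma_{A,S}\,\Gamma_{A,T}.
\end{equation}
We would like to apply $L$ to this Gram representation, but its terms have high
degree in $f$. We approximate them using the following theorem.

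\begin{fact}[Linial, Mansour and Nisan \cite{LMN93}]\label{fact:lmn}
If a Boolean function $F$ of uniform bits has an unbounded fan-in circuit of
depth $k$ and size $Z$, then $\|F-F^{\le d}\|_2^2\le2Z\cdot2^{-d^{1/k}/20}$.
\end{fact}

Represent each flag as the AND of $\log(1/t)$ uniform bits. We have
\[
  \kappa_U=\bigwedge_{v\in U}\Big(\neg f_v\vee\bigvee_{c:\,v\in e_c}\ \bigwedge_{v'\in e_c}f_{v'}\Big).
\]
So every $\kappa_U$ and every $\gamma_{A,S}$ has a circuit of depth $4$ and size
$2^{O(p)}$ in these bits. Conditioning a function of degree $d$ in the bits on
$f$ gives a function of degree at most $d$ in $f$. So the bound of
Fact~\ref{fact:lmn} also holds for degree measured in the flags.

Put $\eps=2^{-40p}$. We use two levels of precision.
\begin{itemize}
\item Choose $d_1=O(p^4)$ so that truncating any of these functions to degree
$d_1$ has $L^2$ error at most $\eps$. The truncation has $L^2$ norm at most $1$,
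so its sup norm is at most $n^{2d_1}$.
\item Choose $d_2=O((d_1\log n)^4)=O(p^{20})$, with $d_2\ge d_1$, so that
truncating to degree $d_2$ has $L^2$ error at most $\eps n^{-2d_1}$.
\end{itemize}
Since $p\le n^{1/200}$ and $s\ge\sqrt\Delta\ge n^{0.15}$, we have $d_2\le s$ for
large $n$. Define
\[
  Y_U=z_U\,\kappa_U^{\le d_1},\qquad
  P_{A,S}=z_{A\sd S}\,\gamma_{A,S}^{\le d_1},\qquad
  P'_{A,S}=z_{A\sd S}\,\gamma_{A,S}^{\le d_2},
\]
except that $Y_U=0$ if $|U|>s$, and $P_{A,S}=P'_{A,S}=0$ if $|A\sd S|>s$. All of
these have degree at most $2s$ in $w$ and $L^2$ norm at most $1$.

\begin{claim}\label{claim:approx}
If $H$ is good, then for all $U\subseteq[n]$ and $A,S,T\in\cB^+$, each of
\[
  \|Y_U-z_U\kappa_U\|_2,\qquad\|P_{A,S}-\Gamma_{A,S}\|_2,\qquad\|P'_{A,S}-\Gamma_{A,S}\|_2
\]
is at most $\eps$, and
$\|P_{A,S}P'_{A,T}-\Gamma_{A,S}\Gamma_{A,T}\|_2\le2\eps$.
\end{claim}

\begin{proof}
For sets of size at most $s$, the first three bounds hold by the choice of $d_1$
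and $d_2$. For larger sets, Lemma~\ref{lem:hit} gives $\|\kappa_U\|_2\le\eps$,
and $0\le\gamma_{A,S}\le\kappa_{A\sd S}$.

For the product, if $|A\sd T|>s$ then $P'_{A,T}=0$ and the norm is at most
$\|\Gamma_{A,T}\|_2\le\eps$. Otherwise, since $|\Gamma_{A,T}|\le1$, it is at most
\[
  \|P_{A,S}\|_\infty\|P'_{A,T}-\Gamma_{A,T}\|_2+\|P_{A,S}-\Gamma_{A,S}\|_2\le2\eps .\qedhere
\]
\end{proof}

\subsection{Validity of the functional}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|\cB(H)|\le2^p$ for every $H$. Define $\cL(\chi_U)=L(Y_U)$
for all $U$. We show that $\cL$ fools $\cB$ with high probability. Since
$Y_\emptyset=1$, the first condition of Definition~\ref{def:fool} is
Proposition~\ref{prop:pe}(b).

For the second, let $G_{S,T}=\sum_AL(P_{A,S}P_{A,T})$. This matrix is positive
semidefinite by Proposition~\ref{prop:pe}(a). We have
\[
  \cL(\chi_S\chi_T)-G_{S,T}
  =L\Big(Y_{S\sd T}-\sum_AP_{A,S}P'_{A,T}\Big)
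  +\sum_AL\big(P_{A,S}(P'_{A,T}-P_{A,T})\big).
\]
Fix a good $H$. The argument of the first term has degree at most $4s\le D$.
By~\eqref{eq:gram} and Claim~\ref{claim:approx}, its norm is at most
$(2r+1)\eps$. In the second term, $\|P'_{A,T}-P_{A,T}\|_2\le2\eps$. None of
these functions depends on $b$. So~\eqref{eq:avg} gives
\[
  \E_b|\cL(\chi_S\chi_T)-G_{S,T}|=O(r\eps).
\]
By Markov's inequality, all $r^2$ entries are within $\eta$ except with
probability $O(r^3\eps/\eta)=o(1)$.

For the third condition, put $W_c=\sum_U\widehat{V_c}(U)Y_U$, so that
$\cL(V_c)=L(W_c)$. By~\eqref{eq:kappa} and Claim~\ref{claim:approx},
$\|W_c-v_c\|_2\le\eps$. By~\eqref{eq:robust}, $(1-B_c)v_c=0$. Thus
$(1-B_c)W_c\in\cP_D$ has norm at most $\eps$. Since $B_c^2=B_c$,
Cauchy--Schwarz for $L$ gives
\[
  |\cL(V_c)|\le|L((1-B_c)W_c)|+L(B_c)^{1/2}L(W_c^2)^{1/2}.
\]
The functions $B_c$ and $W_c$ depend on the signs only through $b_c$, which has
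eight values. We bound $|L((1-B_c)W_c)|$ and $L(W_c^2)$ by the sums over all
eight, and apply~\eqref{eq:avg} to each summand. Together with
Proposition~\ref{prop:pe}(c), this yields
\[
  \E\big[\Ind[H\text{ is good}]\cdot|\cL(V_c)|\big]=O(\eps+2^{-D/2})=O(\eps).
\]
So $\cL(V_c)\le\eta$ for all $c$ with high probability. The theorem now follows
from Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Other bases}
\begin{corollary}\label{cor:bases}
Let $p$ and $m$ be as in Theorem~\ref{thm:main}, with $p\ge40\log n$, and let
$R=2^{p/20}$. Let $g_1,\dots,g_k$, with $k\le R$, be functions on $\{\pm1\}^n$
that depend arbitrarily on $H$ and satisfy $\sum_U|\hat g_i(U)|\le R$. With high
probability there is no identity
\[
  -1=\sum_{i,j}Q_{ij}\,g_ig_j+\sum_{c,i}\lambda_{c,i}\,g_iV_c
\]
with $Q\succeq0$ and all $|Q_{ij}|,|\lambda_{c,i}|\le R$.
\end{corollary}

\begin{proof}
Note that $m\le R$. Let $\tilde g_i$ keep the Fourier coefficients of $g_i$ of
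absolute value at least $R^{-15}$. Then $\|g_i-\tilde g_i\|_2\le R^{-7}$, and
both functions are bounded by $R$. The union $\cB$ of the supports of the
$\tilde g_i$ has size at most $R^{17}\le2^p$ and depends only on $H$. With high
probability, the functional $\cL$ constructed above fools $\cB$. By
Lemma~\ref{lem:dual}, $\cL$ is then at least $-1/4$ on the right side of any
such identity with each $g_i$ replaced by $\tilde g_i$.

The $Y_U$ are orthogonal and have norm at most $1$. So for good $H$,
\eqref{eq:avg} gives $\E_b|\cL(F)|\le2\|F\|_2$ for every function $F$ that does
not depend on $b$. Allowing again for the eight values of $b_c$,
\[
  R\cdot\E_b\Big[\sum_{i,j}|\cL(g_ig_j-\tilde g_i\tilde g_j)|
  +\sum_{c,i}|\cL((g_i-\tilde g_i)V_c)|\Big]=O(R^{-3}).
\]
Hence, with high probability, the replacement changes the value of $\cL$ by
$o(1)$ for all admissible coefficients at once. An identity would give
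$-1/2\ge-\cL(1)\ge-1/4-o(1)$, which is false.
\end{proof}

\section{Short Refutations Above the Threshold}\label{sec:upper}

For completeness we write the argument of \cite{FKO06} in the form of
Definition~\ref{def:ref}. We use the hypergraph Moore bound to find the even
covers.

\begin{fact}[\cite{GKM22,HKM23}]\label{fact:moore}
There is a constant $C_0$ such that, for large $n$, every $3$-uniform hypergraph
on $n$ vertices with at least $n^{7/5}\log^{C_0}n$ edges has a nonempty even
cover with at most $n^{1/5}\log^{C_0}n$ edges.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $C=2C_0+2$. We may assume $m=\lceil n^{7/5}\log^Cn\rceil$. Removing even
covers greedily gives at least $\frac12n^{6/5}\log^{C-C_0}n$ disjoint ones.
(Two clauses on the same variables form an even cover.) Order each cover. Let
$\cB(H)$ consist of the empty set, the singletons, the scopes, and the symmetric
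differences of the scopes in each prefix of each cover. Then $|\cB(H)|=O(m)$.

For a clause $c$, let $u_c=y_1y_2y_3$ and
$\theta_c=\frac12(y_1+y_2+y_3-y_1y_2-y_1y_3-y_2y_3)$. Checking the four possible
numbers of true literals gives
\begin{equation}\label{eq:noise}
  \tfrac12(1-u_c)=\theta_c+4V_c .
\end{equation}

In a cover with clauses $c_1,\dots,c_k$, put $\Pi_j=u_{c_1}\cdots u_{c_j}$, with
$\Pi_0=1$. Telescoping gives
\[
  \sum_{j=1}^k(1-u_{c_j})-(1-\Pi_k)=\sum_{j=1}^k(1-\Pi_{j-1})(1-u_{c_j}).
\]
Each term on the right takes values in $\{0,4\}$, so it is a quarter of its own
square, and it lies in the span of $\cB(H)$. The product $\Pi_k$ is a uniformly
random constant $\pm1$, independently for different covers. With high
probability it equals $-1$ for a number
$N\ge\frac15n^{6/5}\log^{C-C_0}n$ of the covers. Each $\frac12(1-u_c)$ is also
its own square. Therefore $\sum_c\frac12(1-u_c)-N$ is a sum of squares over
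$\cB(H)$.

With high probability every variable lies in at most $4\Delta$ clauses. Given
such an $H$, the polynomials $\theta_c$ are independent and have mean zero. By
Hoeffding's inequality, all linear coefficients of $\sum_c\theta_c$ are
$O(\sqrt{\Delta\log n})$ with high probability. By the matrix Bernstein
inequality \cite{Tro12}, so is the operator norm of its quadratic part. Hence
$Z-\sum_c\theta_c$ is a sum of squares of affine functions, for some
\[
  Z=O(n\sqrt{\Delta\log n})=O(n^{6/5}\log^{(C+1)/2}n)\le N-1 .
\]
Adding the two sums of squares and using~\eqref{eq:noise} shows that
$4\sum_cV_c-(N-Z)$ is a sum of squares over $\cB(H)$. Dividing by $N-Z$ gives
the refutation.
\end{proof}

\appendix
\section{Useful probabilistic facts}\label{app}

\subsection{Large sets contain a free variable}
\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Since $\Delta\ge n^{0.3}$, a Chernoff bound shows that with high probability
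every variable lies in at most $4\Delta$ clauses. A given pair of variables lies
in four or more clauses with probability $O((\Delta/n)^4)=O(n^{-2.4})$. So with
high probability every pair lies in at most three. Fix such an $H$.

Call an $h$-element subset of a scope a \emph{cell}, and call a cell \emph{full}
if all its variables are flagged. A flagged variable that is not free lies in a
full cell. Every variable lies in at most $8\Delta$ cells, and every pair lies
in at most three. It suffices to treat $|U|=s$. Note that
$200u^2\le ts\le201u^2$. Each of the following events has probability at most
$2^{-u}$.
\begin{enumerate}
\item Fewer than $100u^2$ variables of $U$ are flagged. This is a Chernoff
bound.
\item There are $u$ pairwise disjoint full cells that meet $U$. The probability
is at most
\[
  (8\Delta s\,t^h)^u/u!\le(8e\cdot201/10^4)^u\le2^{-u}.
\]
\item Some variable $v$ lies in $u$ full cells that are pairwise disjoint
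outside $v$. The probability is at most $n(8\Delta t^{h-1})^u\le2^{-u}$.
\end{enumerate}
Suppose none of them occurs. For a variable $v$, a maximal family of full cells
through $v$ that are disjoint outside $v$ covers fewer than $2u$ other
variables. So $v$ lies in fewer than $6u$ full cells. A maximal disjoint family
of full cells meeting $U$ covers fewer than $3u$ variables, and every full cell
meeting $U$ contains one of them. So fewer than $18u^2$ full cells meet $U$, and
they cover fewer than $54u^2$ variables. Some flagged variable of $U$ is
therefore free.
\end{proof}

\subsection{Moments of an average over triples}
\begin{lemma}\label{lem:ustat}
Let $\omega_1,\dots,\omega_n$ be independent and identically distributed on at
most $16$ values. Let $K$ be a function of three of them with $|K|\le4$. Suppose
that the conditional expectation of $K$ given any one argument is $0$, and given
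any two arguments is at most $\alpha$ in absolute value. Let $\bar K$ be the
average of $K(\omega_a,\omega_b,\omega_c)$ over ordered triples of distinct
indices. Then for every $j\ge1$,
\[
  \|\bar K\|_j=O\big(\alpha j/n+(j/n)^{3/2}\big).
\]
\end{lemma}

\begin{proof}
Write $K=K_{12}+K_{13}+K_{23}+K_{123}$, where $K_{12}=\E[K\mid\omega_1,\omega_2]$
and similarly for the other pairs. Each term has mean zero in each of its
arguments. Such a function is unchanged if, in its expansion as a combination of
products of indicators $\Ind[\omega_i=o]$, we replace every indicator by its
centered version. So $K$ is a combination of $O(1)$ products of two centered
functions, with coefficients at most $\alpha$, and $O(1)$ products of three,
with coefficients $O(1)$. All the centered functions are bounded by $1$.

For centered functions $F,G,Q$ bounded by $1$, write
$[F]=\sum_aF(\omega_a)$, and so on. Then $\|[F]\|_k=O(\sqrt{kn})$ for all
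$k\ge1$. The sums over distinct indices are
\[
  [F][G]-[FG]\qquad\text{and}\qquad
  [F][G][Q]-[FG][Q]-[FQ][G]-[GQ][F]+2[FGQ].
\]
Use H\"older's inequality, and bound each bracket that contains a product by
$n$. The two $L^j$ norms are $O(jn)$ and $O((jn)^{3/2})$. Dividing by the number
of pairs or triples gives the lemma.
\end{proof}

\end{document}
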